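\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfK}{\mathbf K}
\newcommand{\tR}{\tilde R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An energy theorem for Fekete sets in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Abrikosov's problem for Fekete points on complex manifolds of large
dimension. After a pair repulsion of vanishing strength is added, the minimal
energy per point tends to Euler's constant. This value is attained by symplectic
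lattices, and all minimizers share their limiting spectrum.
\end{abstract}

\maketitle

Let $\calL$ be a positive line bundle over a compact complex manifold $X$ of
dimension $d$, and let $s_1,\dots,s_N$ be an orthonormal basis of the space
$\calW_n$ of holomorphic sections of $\calL^n$. To $N$ points of $X$ we assign the
energy
\[
H_n(\zeta_1,\dots,\zeta_N)=-\log\left|\det\big(s_i(\zeta_j)\big)\right|^2 .
\]
Its minimizers are the \emph{Fekete sets}. On the Riemann sphere the determinant is
a weighted Vandermonde product, and $H_n$ is, up to a constant, the logarithmic
energy of point charges in an external field.

Fekete sets have the critical Beurling--Landau density, in the plane \cite{AOC,A}
as well as on $X$ \cite{LOC}. The question behind these density theorems is whether
Fekete points form a lattice. For $d=1$ this is Abrikosov's problem, and solutions
have recently been put forward \cite{O,MS}. For $d\ge2$ the energy is not a sum over
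pairs, and the electrostatic methods do not apply.

This note treats large $d$. In a natural normalization, independent points have
energy at least $1$ per point, while suitable lattices achieve Euler's constant
$\gamma=0.577\ldots$ We prove that no configuration does better, unless its pair
correlations are unusually large. An additional repulsion of vanishing strength is
enough to exclude that alternative. We have not been able to exclude it without the
repulsion.

\subsection*{Notation}
On $\C^d$ we put $z\cdot\bar w=\sum z_b\bar w_b$ and
$\Delta=\sum\partial_b\bar\partial_b$, and $m$ is Lebesgue measure divided by
$\pi^d$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$. For a projection $P$ we write $P^\perp=I-P$. The
letters $C,c$ denote positive absolute constants, so they depend neither on $d$ nor
on $X$.

\section{Introduction; Main Results}

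\subsection{Assumptions and rescaling}
The metric of $\calL$ is locally $e^{-Q}$, with $Q$ smooth and strictly
plurisubharmonic. Distances on $X$ are measured in the metric
$\sum\partial_a\bar\partial_bQ\,d\zeta_a\,d\bar\zeta_b$, and $m$ also denotes its
volume divided by $\pi^d$. We give $\calW_n$ the norm of $L^2(m)$ and write $\bfK_n$
for its reproducing kernel. The \emph{Gram matrix} $\bfG$ of a configuration is the
matrix of inner products of the normalized reproducing kernels at its points.

Let $\Omega_L\subset\C^d$ be the cube of side $L$ centered at $0$. An
\emph{$L$-cube} in $X$ is the image of $\Omega_L$ under
$z\mapsto\exp_x(z/\sqrt n)$, for some $x\in X$ and some unitary frame at $x$. We use
the following known facts; see \cite{BSZ,MM,LOC}.

\begin{lem}\label{berg}
As $n\to\infty$ the following hold, uniformly on $X$.

(i) $\bfK_n(x,x)=(1+o(1))n^d$, and hence $N=(1+o(1))n^dm(X)$.

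(ii) Fix $L$ and $p$. The Gram matrix of $p$ points in an $L$-cube, with coordinates
$z_j\in\Omega_L$, equals
\begin{equation}\label{gin}
G=\big(e^{z_i\cdot\bar z_j-|z_i|^2/2-|z_j|^2/2}\big)_{i,j=1}^p
\end{equation}
up to conjugation by a diagonal unitary matrix and an error $o(1)$.

(iii) $|\bfK_n(x,y)|\le C_Xn^d\exp(-c_X\sqrt n\dist(x,y))$.
\end{lem}

\subsection{Energy per point}
A \emph{family} $\Theta=\{\Theta_n\}$ consists of one $N$-point configuration for
each large $n$. We put
\[
E_n(\Theta)=-\frac1N\log\det\bfG,\qquad
E^-(\Theta)=\liminf_{n\to\infty}E_n(\Theta),\qquad
E^+(\Theta)=\limsup_{n\to\infty}E_n(\Theta).
\]
Hadamard's inequality gives $E_n\ge0$. By Lemma \ref{berg}(i),
\begin{equation}\label{HE}
H_n/N=-d\log n+E_n+o(1)
\end{equation}
uniformly over configurations. Thus $E_n$ is the term of the energy which depends on
the microscopic pattern.

For independent uniformly distributed points, the mean of $\det\bfG$ is
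$e^{o(N)}N!/N^N$. By Markov's inequality they have $E_n\ge1-o(1)$ with high
probability.

\subsection{Crowding}
We shall use the pair potential
\[
v(r)=\frac12e^{-r}\Big(1+\frac{(r-d)^2}d\Big),\qquad r\ge0 .
\]
It is positive and decreasing, and $\int_{\C^d}v(|z|^2)\,dm=1$. The \emph{crowding}
of a family is
\[
\kappa(\Theta)=\limsup_{n\to\infty}\kappa_n(\Theta),\qquad
\kappa_n(\Theta)=\frac1N\sum_{i\ne j}v\big(n\dist(\zeta_i,\zeta_j)^2\big).
\]
For independent points the mean of $\kappa_n$ tends to $1$. If for every $r$ at most
$KNr^d/d!$ ordered pairs lie within distance $\sqrt{r/n}$, that is, $K$ times the
Poisson count, then $\kappa_n\le K$.

For $t\ge0$, a \emph{$t$-Fekete set} is a minimizer of $H_n+tN\kappa_n$. Ordinary
Fekete sets correspond to $t=0$.

\subsection{The energy theorem}
Our main estimate holds in every dimension. It assumes nothing about correlations of
three or more points.

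\begin{mth}\label{T1}
Every family satisfies
\[
E^-(\Theta)\ge\gamma-C\Big(\frac{1+\kappa(\Theta)}{\sqrt d}\Big)^{1/8}.
\]
\end{mth}

The constant $\gamma$ cannot be improved.

\begin{mth}\label{T2}
For each $\eps>0$ there is a $d_0$ such that every $(X,\calL)$ of dimension
$d\ge d_0$ carries a family with $\kappa(\Theta)\le7$ and
$E^+(\Theta)\le\gamma+\eps$.
\end{mth}

Apart from a small fraction of its points, this family is made of pieces of one
lattice. In the next three statements, a pair $(X,\calL)$ and a family on it are
given for each $d$.

\begin{mth}\label{T3}
Suppose that $\kappa(\Theta)=o(\sqrt d)$ and $E^+(\Theta)\le\gamma+o(1)$ as
$d\to\infty$. Then for every bounded continuous function $\varphi$,
\begin{equation}\label{explaw}
\lim_{d\to\infty}\limsup_{n\to\infty}
\Big|\frac1N\Tr\varphi(\bfG)-\int_0^\infty\varphi(\lambda)e^{-\lambda}\,d\lambda\Big|=0 .
\end{equation}
\end{mth}

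\begin{mth}\label{T4}
Let $\calF$ be a family of $t$-Fekete sets, where $t\to0$ and $t\sqrt d\to\infty$ as
$d\to\infty$. Then $E^\pm(\calF)\to\gamma$, and \eqref{explaw} holds.
\end{mth}

For $t=0$ we obtain less.

\begin{mth}\label{T5}
Families of ordinary Fekete sets satisfy $c\le E^-(\calF)$ and
$E^+(\calF)\le\gamma+o(1)$ as $d\to\infty$. If $\kappa(\calF)=o(\sqrt d)$, then
$E^\pm(\calF)\to\gamma$ and \eqref{explaw} holds.
\end{mth}

\subsubsection*{Comments}
Macroscopic equidistribution of Fekete points in several variables is due to Berman,
Boucksom and Witt Nystr\"om \cite{BBW}; see also the survey \cite{B}. The density
theorems of Ameur and Ortega-Cerd\`a \cite{AOC}, Ameur \cite{A}, and Lev and
Ortega-Cerd\`a \cite{LOC} count the points at the microscopic scale. They do not
determine $E^\pm$.

For $d=1$ this term is governed by the renormalized energy of Sandier and Serfaty
\cite{SS}. Optimality of the triangular lattice is claimed in the preprint \cite{O},
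and is announced together with rigidity by Muratov and Simon \cite{MS}. By \cite{BS}
it gives $E^\pm(\calF)=0.170\ldots$ on the round sphere. We do not use these results.
Taking products only yields the value $(0.170\ldots)\,d$ in dimension $d$.

For pair energies in high dimension, asymptotically sharp results were found by
Sarnak and Str\"ombergsson \cite{SaS} and by Cohn and de Courcy-Ireland \cite{CC}.
For the wide Gaussians of \cite{CC}, lattices and independent points have the same
energy to leading order. In our problem lattices win by at least $1-\gamma$ per point.
The energy of a symplectic lattice is given by the mean logarithm of a theta function,
an invariant studied in Arakelov geometry \cite{Au}.

The proof of Theorem \ref{T1} rests on an exact trace identity for finite systems of
coherent states (Lemma \ref{ward}). It is a commutator identity of the general kind
used by Harrell and Stubbe \cite{HS}. We also borrow the following tools.
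Concentration operators are used as in \cite{L,A}. The exponential law is recognized
by Stein's method, cf.\ \cite{PR,Me}. The change of metric in Section \ref{metric} is
suggested by operator scaling \cite{G}, which Mai and Speicher \cite{MaS} used for
determinants of free semicircular elements. The averaging over lattices is that of
Buser and Sarnak \cite{BuS}.

\section{Some preparations}

\subsection{Cubes}
\begin{lem}\label{cubes}
Fix $L>0$ and $\delta>0$. For large $n$, the manifold $X$ is covered by at most
$(1+\delta)N/m(\Omega_L)$ $L$-cubes. It also contains at least
$(1-\delta)N/m(\Omega_L)$ disjoint $L$-cubes.
\end{lem}

\begin{proof}
Take $\delta''\ll\delta'\ll\delta$, depending on $d$. Cut $X$ into finitely many
pieces with boundaries of measure zero, each in a holomorphic chart where the metric
tensor is within $\delta''$ of the identity. In each chart use a grid of mesh
$(1\mp\delta')L/\sqrt n$. At the center of each grid cube choose a unitary frame close
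to the coordinate frame. The resulting $L$-cube contains the grid cube for the upper
sign, and lies inside it for the lower sign. Now count the grid cubes by volume, using
Lemma \ref{berg}(i).
\end{proof}

\subsection{Fock space}
Let $\calH$ be the space of entire functions in $L^2(\C^d,e^{-|z|^2}m)$. Put
\[
k_w(z)=e^{z\cdot\bar w-|w|^2/2},\qquad U_wF(z)=k_w(z)F(z-w),\qquad a_b=\partial_b .
\]
The adjoint $a_b^*$ is multiplication by $z_b$. The operators
$U_w=\exp(\bar w\cdot a^*-w\cdot a)$ are unitary, and
\begin{equation}\label{weyl}
U_wU_{w'}=e^{-i\im(w\cdot\bar w')}U_{w+w'} .
\end{equation}
The functions $k_w=U_w1$ and $(z_b-w_b)k_w=U_wz_b$ are unit vectors.

\begin{lem}\label{conc}
Given $\delta>0$, for all large $L$ there is a subspace $V\subset\calH$ of dimension
$D\le(1+\delta)m(\Omega_L)$ such that $U_w1,U_wz_1,\dots,U_wz_d$ lie within distance
$\delta$ of $V$ for every $w\in\Omega_L$.
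\end{lem}

\begin{proof}
Let $T$ be the Toeplitz operator whose symbol is the indicator of
$\Omega'=\Omega_{L+2\sqrt L}$. Then $\Tr T=m(\Omega')$ and
\[
\Tr(T-T^2)=\int_{\Omega'}\int_{\C^d\setminus\Omega'}e^{-|z-w|^2}\,dm\,dm=o(L^{2d}).
\]
Let $V$ be spanned by the eigenvectors with eigenvalue at least $1/2$. Its dimension
is at most $\Tr T+2\Tr(T-T^2)$. A unit vector $u$ satisfies
$\dist(u,V)^2\le2(1-\langle Tu,u\rangle)$. For the listed vectors this tends to $0$
uniformly as $L\to\infty$.
\end{proof}

\subsection{The exponential law}
For a probability measure $\nu$ on $[0,\infty)$ with finite mean, put
$y_\nu(s)=\int(s+\lambda)^{-1}d\nu(\lambda)$, $s>0$. Write $y_0$ for this function
when $d\nu=e^{-\lambda}d\lambda$. By Fubini's theorem,
\begin{equation}\label{logs}
\int\log(\sigma+\lambda)\,d\nu-\int_0^\infty\log(\sigma+\lambda)e^{-\lambda}d\lambda
=\int_\sigma^\infty(y_0-y_\nu)\,ds .
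\end{equation}
This holds for $\sigma>0$, and also for $\sigma=0$ if $\log\lambda$ is
$\nu$-integrable. The second integral equals $-\gamma$ at $\sigma=0$. It is at most
$-\gamma+C\sigma^{3/4}$ in general, because $\log(1+u)\le Cu^{3/4}$.

\begin{lem}\label{stein}
Let $\rho$ be positive and decreasing. Suppose that
\[
\int\Big(\frac\lambda{s+\lambda}-\frac s{(s+\lambda)^2}\Big)d\nu(\lambda)\le\rho(s),
\qquad s>0 .
\]
Then $y_\nu(s)\ge y_0(s)-\rho(s)/s$. If the modulus of the integral is at most
$\rho(s)$, then $|y_\nu(s)-y_0(s)|\le\rho(s)/s$.
\end{lem}

\begin{proof}
The integral equals $1-sy_\nu+sy_\nu'$. For the exponential law it vanishes, by
partial integration. Hence $\big(e^{-s}(y_\nu-y_0)\big)'\le e^{-s}\rho(s)/s$.
Integrate from $s$ to $\infty$. The two-sided statement follows in the same way.
\end{proof}

\section{A trace identity for coherent states}\label{sec3}

Fix distinct points $w_1,\dots,w_p\in\C^d$, and put $r_{ij}=|w_i-w_j|^2$ and
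$k=\sum_{i\ne j}v(r_{ij})$. Define $A,A_b:\C^p\to\calH$ by
\[
Ae_j=U_{w_j}1,\qquad A_be_j=U_{w_j}z_b,\qquad b=1,\dots,d .
\]
Then $G=A^*A$ is the matrix \eqref{gin} of these points. We put
\[
S=AA^*,\qquad G'=\frac1d\sum_bA_b^*A_b,\qquad S'=\frac1d\sum_bA_bA_b^* .
\]
These four operators all have trace $p$. Let $\Pi$ be the projection onto the range of
$A$, and let $Z_b$ be the diagonal matrix with entries $\overline{(w_j)_b}$. Then
$a_bA=AZ_b$ and $A_b=a_b^*A-AZ_b^*$. Since $[a_b,a_b^*]=I$, we obtain
\begin{equation}\label{ccr}
AZ_b=a_bA,\qquad Z_bA^*=A^*a_b-A_b^*,\qquad A_bZ_b=a_bA_b-A .
\end{equation}
All vectors to which $a_b$ or $a_b^*$ is applied below are finite sums of polynomials
times kernels, so no questions of domain arise.

\subsection{Pair sums}
Small crowding forces $G'$ to be close to the identity and $S'$ to vary slowly. This is
the only use of large dimension in the proof of Theorem \ref{T1}.

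\begin{lem}\label{pairs}
We have
\[
\|G'-I\|_2^2\le\frac{2k}d,\qquad
\frac1d\sum_b\big\|[a_b,S']\big\|_2^2\le C\,\frac{p+k}{\sqrt d}.
\]
\end{lem}

\begin{proof}
With $w=w_i-w_j$, the reproducing property gives
\[
\langle A_be_j,A_ce_i\rangle=(\delta_{bc}-w_b\bar w_c)\,G_{ij}.
\]
Thus $G'_{ij}=(1-r_{ij}/d)G_{ij}$. Since $|G_{ij}|^2=e^{-r_{ij}}$, the first estimate
follows.

Conjugating $S'$ by $U_\xi$ translates all the points by $\xi$. Hence the same formula
gives
\[
\Tr(S'U_\xi S'U_\xi^*)=\sum_{i,j}F(|w_i-w_j-\xi|^2),\qquad
F(r)=e^{-r}\,\frac{r^2-2r+d}{d^2}.
\]
Apply $-\Delta_\xi/d$ at $\xi=0$. The left side becomes
$d^{-1}\sum_b\|[a_b,S']\|_2^2$. As $\Delta F(|\xi|^2)=dF'+rF''$, the right side becomes
$\sum_{i,j}e^{-r_{ij}}q(r_{ij}/d)$, where
\[
q(x)=(1-x)x^2+\frac{(2x-1)(3x-1)}d+\frac{2-6x}{d^2}.
\]
The diagonal terms contribute $pq(0)\le3p/d$. For $x\le1$ we have $q(x)\le1-x+4/d$.
For $x\ge1$ we have $q(x)\le x^2(1-x+6/d)\le C/d$. Finally,
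$e^{-r}|1-r/d|\le v(r)/\sqrt d$ and $e^{-r}\le2v(r)$. So the remaining terms contribute
at most $Ck/\sqrt d$.
\end{proof}

\subsection{The identity}
Let $M$ be either $I$ or $(\eps+S')^{-1/2}$, where $0<\eps\le1$. For $s>0$ put
\[
B=M^{1/2}A,\quad B_b=M^{1/2}A_b,\quad R=(s+B^*B)^{-1},\quad \tR=(s+BB^*)^{-1}.
\]

\begin{lem}\label{ward}
For each $b$,
\[
\Tr(RB^*B)=s\Tr(RB_b^*\tR B_b)
+s\Tr\big(RB^*M^{1/2}[a_b,M^{-1}]M^{1/2}\tR B_b\big).
\]
\end{lem}

\begin{proof}
Write $\Xi=A^*[a_b,M]-A_b^*M$. By \eqref{ccr},
\[
[Z_b,A^*MA]=\Xi A,\qquad [Z_b,A^*MA_b]=\Xi A_b+B^*B .
\]
The first relation gives $[Z_b,R]=-R\,\Xi AR$. A commutator of $p\times p$ matrices
has trace zero, so
\[
0=\Tr[Z_b,RA^*MA_b]=\Tr(RB^*B)+\Tr\big(R\,\Xi\,(I-ARA^*M)A_b\big).
\]
It remains to insert $\Xi=-(A^*M[a_b,M^{-1}]+A_b^*)M$ and
\[
M(I-ARA^*M)=M^{1/2}(I-BRB^*)M^{1/2}=sM^{1/2}\tR M^{1/2}. \qedhere
\]
\end{proof}

For $M=I$ we may average over $b$ and complete the square. This gives
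\begin{equation}\label{square}
\Tr(RG)=\frac s2\Big(\Tr(R^2G')+\Tr(\tR^2S')
-\frac1d\sum_b\|\tR A_b-A_bR\|_2^2\Big).
\end{equation}
If $G'=I$ and $S'=\Pi$, then \eqref{square} yields $\Tr(RG)\le s\Tr R^2$, which is the
hypothesis of Lemma \ref{stein} with no error. In general $S'$ need not be close to
$\Pi$. The second choice of $M$ corrects for this.

\subsection{Change of metric}\label{metric}
For either choice of $M$, and any projection $P$ of rank $D$,
\begin{equation}\label{dim}
\Tr(P\tR^2)\le\Tr R^2+\frac{D-p}{s^2}+\frac2{s^3}\|P^\perp B\|_2^2 .
\end{equation}
Indeed, the operator $s^{-2}-\tR^2$ has trace $p/s^2-\Tr R^2$, and it lies between $0$
and $2s^{-3}BB^*$.

\begin{lem}\label{key}
Let $\delta\le1$, $L$ and $D$ be as in Lemma \ref{conc}, and suppose that all $w_j$ lie
in $\Omega_L$. Take $M=(\eps+S')^{-1/2}$ and put $\omega=(p(p+k)/\sqrt d)^{1/2}$. Then
\[
\Tr(RB^*B)-s\Tr R^2\le
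C\omega\Big(\frac1s+\frac{\eps^{-5/4}}{\sqrt s}\Big)+\frac{D-p}{2s}
+\frac{2\delta p}{\sqrt\eps}\Big(\frac1s+\frac1{s^2}\Big).
\]
Moreover, let $\mu_1,\dots,\mu_p$ be the eigenvalues of the compression of $S'$ to the
range of $A$, and let $J=\sum\log(\eps+\mu_i)$. Then
\begin{equation}\label{dets}
\det G\le e^{J/2}\det(B^*B),\qquad p\log\eps\le J\le\eps p .
\end{equation}
\end{lem}

\begin{proof}
We average Lemma \ref{ward} over $b$ and begin with its last term. The operator
$W=[a_b,M^{-1}]$ solves $M^{-1}W+WM^{-1}=[a_b,S']$, and $M^{-1}\ge\sqrt\eps$. Hence
$\|W\|_2\le\|[a_b,S']\|_2/(2\sqrt\eps)$. We also have
\[
\|RB^*\|\le\frac1{2\sqrt s},\quad\|M^{1/2}\|\le\eps^{-1/4},\quad
\|s\tR\|\le1,\quad\|B_b\|_2\le\eps^{-1/4}\sqrt p .
\]
By Lemma \ref{pairs}, the average of the last term has modulus at most
$C\omega\eps^{-5/4}s^{-1/2}$.

The average of the first term is $s\Tr(\tR Y)$, where
\[
Y=M^{1/2}\Phi M^{1/2},\qquad\Phi=\frac1d\sum_bA_bRA_b^* .
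\]
Let $\mathsf A$ be the row operator $d^{-1/2}(A_1,\dots,A_d)$. Then
$\mathsf A\mathsf A^*=S'$, so $\mathsf A^*M^2\mathsf A\le I$. Since
$\Phi=\mathsf A(I\otimes R)\mathsf A^*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{contr}
\|Y\|_2^2=\Tr(\Phi M\Phi M)\le\Tr(\Phi M^2\Phi)
\le\Tr\big(\mathsf A(I\otimes R^2)\mathsf A^*\big)=\Tr(R^2G').
\end{equation}
By Lemma \ref{pairs}, $\|G'-I\|_1\le C\omega$. So the right side of \eqref{contr} is at
most $\Tr R^2+C\omega/s^2$.

Let $P$ be the projection onto $M^{1/2}V$, which has rank $D$. The norms
$\|P^\perp B\|_2$ and $\|P^\perp B_b\|_2$ are at most $\eps^{-1/4}\delta\sqrt p$.
Therefore $\|Y-PYP\|_1\le2\delta p/(s\sqrt\eps)$, and
\[
s\Tr(\tR Y)\le s\Tr(P\tR P\,Y)+\frac{2\delta p}{s\sqrt\eps}
\le\frac s2\Tr(P\tR^2)+\frac s2\|Y\|_2^2+\frac{2\delta p}{s\sqrt\eps}.
\]
The first assertion now follows from \eqref{dim} and \eqref{contr}.

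The quotient $\det(B^*B)/\det G$ is the determinant of the compression of $M$ to the
range of $A$. Since $x^{-1/2}$ is operator convex, this determinant is at least
$\prod(\eps+\mu_i)^{-1/2}$. The bounds for $J$ follow from $\mu_i\ge0$ and
$\sum\mu_i\le p$.
\end{proof}

\section{Symplectic lattices}

For a real symmetric $d\times d$ matrix $T$ and $h>0$, consider the lattice
\[
\Lambda=\big\{\sqrt\pi\,\big(h^{-1}(j+Tl)+ihl\big):\ j,l\in\Z^d\big\}.
\]
It has covolume $1$ with respect to $m$, and
$\im(\lambda\cdot\bar\lambda')=\pi(l\cdot j'-j\cdot l')$.

\begin{lem}\label{latt}
For each $d$ there is such a lattice with $\sum_{\lambda\ne0}v(|\lambda|^2)\le2$. The
eigenvalue distribution of the matrix \eqref{gin} of $\Lambda\cap\Omega_L$ converges, as
$L\to\infty$, to a measure $\nu$ with
\[
|y_\nu(s)-y_0(s)|\le\frac2{s^2\sqrt d}.
\]
In particular, $\nu$ tends weakly to the exponential law as $d\to\infty$.
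\end{lem}

\begin{proof}
Choose $T$ uniformly modulo integer symmetric matrices. For $l\ne0$ the vector $Tl$ is
uniform modulo $\Z^d$. So the mean of $\sum_{\lambda\ne0}v(|\lambda|^2)$ is
\[
\sum_{j\ne0}v(\pi|j|^2/h^2)
+h^d\sum_{l\ne0}\int_{\mathbb R^d}v(\pi|x|^2+\pi h^2|l|^2)\,dx .
\]
This tends to $1$ as $h\to0$, which proves the first claim.

Let $\chi(\lambda)$ be $(-1)^{j\cdot l}$ times a character of $\Lambda$. By
\eqref{weyl}, the map $\lambda\mapsto\chi(\lambda)U_\lambda$ is a representation of
$\Lambda$. The Gram matrix of the vectors $\chi(\lambda)k_\lambda$ is therefore a
convolution operator, with symbol
\[
f(z)=\sum_\lambda\chi(\lambda)e^{-|\lambda|^2/2}e^{2i\im(z\cdot\bar\lambda)}\ge0,
\qquad z\in\C^d/\Lambda .
\]
By Szeg\H o's theorem, $\nu$ is the distribution of $f$. Changing the character
translates $f$, so we may assume $f(0)>0$.

The entire function $\theta=\sum\chi(\lambda)k_\lambda$ is invariant under the
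representation, and $\theta(0)=f(0)$. Hence $|\theta|^2e^{-|z|^2}$ is periodic. Unfolding
the series for $\bar\theta$, we find that its Fourier coefficient at $\lambda$ is
\[
\int_{\C^d}\theta(z)e^{\bar z\cdot\lambda-z\cdot\bar\lambda-|z|^2}dm(z)
=\theta(\lambda)e^{-|\lambda|^2}=\theta(0)\chi(\lambda)e^{-|\lambda|^2/2}.
\]
Thus $f=|\theta|^2e^{-|z|^2}/\theta(0)$, and $\Delta\log f=-d$ where $f>0$. With
$g=f+\Delta f/d$ this means $\sum_b|\partial_bf|^2=d\,fg$. Consequently
\[
0=\frac1d\int_{\C^d/\Lambda}\Delta\log(s+f)\,dm
=\int_{\C^d/\Lambda}\Big(\frac{sg}{(s+f)^2}-\frac f{s+f}\Big)dm .
\]
By Parseval's formula,
\[
\int_{\C^d/\Lambda}|g-1|^2dm
=\sum_{\lambda\ne0}e^{-|\lambda|^2}(1-|\lambda|^2/d)^2\le4/d .
\]
Now apply Lemma \ref{stein} with $\rho(s)=2/(s\sqrt d)$.
\end{proof}

\section{The energy theorem}

\subsection{Localization}\label{loc}
Let $\kappa(\Theta)<\infty$ and $0<\delta\le1/2$. We may assume that the points of
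$\Theta_n$ are distinct, since otherwise $E_n=\infty$. Choose $L$ and $D$ by Lemma
\ref{conc}. By Lemma \ref{cubes} we can partition $X$ into at most
$(1+\delta)N/m(\Omega_L)$ cells, each contained in an $L$-cube.

For large $n$, two points of one cell satisfy $n\dist^2\le3dL^2$. So the cells with more
than $K$ points hold at most $N\kappa_n/(Kv(3dL^2))$ points in total. Fix $K$ so that
this is at most $\delta N$. Discard those cells and the empty ones, and index the
remaining cells by $\alpha$.

In each remaining cell we apply Section \ref{sec3} to the rescaled points. With
$N'=\sum p_\alpha$ we have
\begin{equation}\label{count}
N'\ge(1-\delta)N,\qquad\sum_\alpha(D-p_\alpha)\le4\delta N,\qquad
\sum_\alpha k_\alpha\le(\kappa(\Theta)+o(1))N .
\end{equation}
Let $\bfG_\alpha$ be the diagonal block of $\bfG$ belonging to the cell $\alpha$. By Lemma
\ref{berg}(ii), its eigenvalues differ from those of $G_\alpha$ by $o(1)$, uniformly in
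$\alpha$. The inequalities of Fischer and Hadamard give
\begin{equation}\label{fischer}
\det\bfG\le\prod_\alpha\det\bfG_\alpha .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Put $\eta=((1+\kappa(\Theta))/\sqrt d)^{1/2}$. Since $E_n\ge0$, we may assume $\eta\le1$.
Take $\eps=\eta^{1/3}$ and $\delta=\eta^2/2$, and let $\nu$ be the eigenvalue distribution
of $\bigoplus B_\alpha^*B_\alpha$.

By \eqref{count} and the Cauchy--Schwarz inequality, $\sum\omega_\alpha\le2\eta N$ for
large $n$. Summing Lemma \ref{key} over the cells, we see that $\nu$ satisfies the
hypothesis of Lemma \ref{stein} with
\[
\rho(s)=C\eta\Big(\frac1s+\frac{\eps^{-5/4}}{\sqrt s}\Big)
+\frac{C\delta}{\sqrt\eps}\Big(\frac1s+\frac1{s^2}\Big).
\]
Hence \eqref{logs} gives
\[
\int\log(\eps+\lambda)\,d\nu\le-\gamma+C\eps^{3/4}+\int_\eps^\infty\frac{\rho(s)}s\,ds
\le-\gamma+C\eta^{1/4}.
\]
By \eqref{dets}, for large $n$ and all $\alpha$,
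\[
\det\bfG_\alpha\le\det G_\alpha+o(1)\le e^{J_\alpha/2}\det(\eps+B_\alpha^*B_\alpha).
\]
Here the term $o(1)$ is absorbed because the shift by $\eps$ increases the right side by at
least $\eps^{3K/2}$. With \eqref{fischer} we conclude that
\begin{equation}\label{main}
E_n(\Theta)\ge\gamma-C\eta^{1/4}-\frac1{2N}\sum_\alpha J_\alpha .
\end{equation}
Since $\sum J_\alpha\le\eps N$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{T2}}
Fix a small $\delta>0$. We take $d$ large in terms of $\delta$, then $L$ large, and finally
$n$ large. Let $\Lambda$ be the lattice of Lemma \ref{latt}.

Place a copy of $\Lambda\cap\Omega_{L-2\sqrt L}$ in each of a collection of disjoint
$L$-cubes. By Lemma \ref{cubes} we can arrange that the total number $N'$ of points lies in
$[(1-\delta)N,N]$. After rescaling by $\sqrt n$, the points are uniformly separated, and
points of different cubes are at least $\sqrt L/2$ apart. Hence the sum of $v$ over ordered
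pairs is at most $5N/2$.

By Lemma \ref{berg}(iii), the entries of the Gram matrix which join different cubes have
square sum at most $o_L(1)N$. By the Hoffman--Wielandt inequality and Lemmas
\ref{berg}(ii) and \ref{latt}, the eigenvalue distribution of the Gram matrix is therefore
as close to the exponential law as we wish.

Let $N_1=\lceil(1-\delta)N'\rceil$. The $\delta$-quantile of the exponential law lies in
$(0,1)$. So the product of the $N_1$ largest eigenvalues is at least
$e^{-(\gamma+\delta)N'}$. This product is at most the sum of the principal minors of order
$N_1$. Thus some $N_1$ of the points have Gram determinant at least
\[
\binom{N'}{N_1}^{-1}e^{-(\gamma+\delta)N'}\ge e^{-(\gamma+C\delta\log(1/\delta))N}.
\]

We keep these points, and add $N_2=N-N_1\le2\delta N$ random points $x_i$. Let $\bfK'$ be
the reproducing kernel of the $N_2$-dimensional space of sections vanishing at the kept
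points. Draw the $x_i$ from the determinantal density $\det(\bfK'(x_i,x_j))/N_2!$.

By the Schur complement formula, the Gram determinant is multiplied by
\[
\det(\bfK'(x_i,x_j))\Big/\prod_i\bfK_n(x_i,x_i).
\]
With probability at least $3/4$, the numerator exceeds $\frac14N_2!\,m(X)^{-N_2}$. In that
case the factor is at least $\frac14N_2!\,(2N)^{-N_2}\ge e^{-C\delta\log(1/\delta)N}$.

The new points have intensity $\bfK'(x,x)\le(1+o(1))n^d$, and their two-point function is
at most the product of the intensities. Also $n^d\int_Xv(n\dist(x,y)^2)\,dm(y)\to1$
uniformly in $x$. So the pairs involving a new point contribute at most $(2+o(1))N$ to the
sum of $v$ on average. With probability at least $1/2$ they contribute at most $9N/2$.

The two events intersect. This gives a configuration with $\kappa_n\le7$ and
$E_n\le\gamma+C\delta\log(1/\delta)$. \qed

\subsection{Proof of Theorem \ref{T3}}
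It suffices to prove convergence along any sequence $n=n(d)$ which grows fast enough. All
limits in this proof refer to such a sequence. We keep the notation of the proof of Theorem
\ref{T1}. Now $\eta$, $\eps$ and $\delta$ tend to $0$.

By \eqref{main} and the hypothesis, $\sum J_\alpha\ge-o(N)$. Summing over the numbers
$\mu_i$ of all cells and using $\sum\mu_i\le N'$, we get
\[
\sum\big(\eps+\mu_i-1-\log(\eps+\mu_i)\big)=o(N).
\]
Since
\begin{equation}\label{elem}
x-1-\log x\ge c\min(|x-1|,|x-1|^2),
\end{equation}
it follows that $\sum|\mu_i-1|=o(N)$. As $\Tr S'_\alpha=p_\alpha$, we also get
$\sum\Tr(\Pi_\alpha^\perp S'_\alpha)=o(N)$. The off-diagonal blocks of the positive
operators $S'_\alpha$ are then small by the Cauchy--Schwarz inequality. Together with Lemma
\ref{pairs} this shows that
\begin{equation}\label{flat}
\sum_\alpha\big(\|S'_\alpha-\Pi_\alpha\|_1+\|G'_\alpha-I\|_1\big)=o(N).
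\end{equation}

We now use \eqref{square}, where $M=I$ and $\Tr(\tR^2\Pi)=\Tr R^2$. By \eqref{flat}, the
eigenvalue distribution of $\bigoplus G_\alpha$ satisfies the hypothesis of Lemma
\ref{stein} with $\rho(s)=o(1)/s$. A diagonal block of $(s+\bfG)^{-1}$ dominates the
inverse of the corresponding block of $s+\bfG$. Hence for each $s>0$,
\begin{equation}\label{squeeze}
\frac1N\Tr(s+\bfG)^{-1}\ge\frac1N\sum_\alpha\Tr(s+G_\alpha)^{-1}-o(1)\ge y_0(s)-o(1).
\end{equation}

The eigenvalue distributions of $\bfG$ have mean $1$, so they are tight. Let $\nu$ be a weak
limit point. By \eqref{squeeze}, $y_\nu\ge y_0$. The logarithm is upper semicontinuous and
grows sublinearly, so the hypothesis gives $\int\log\lambda\,d\nu\ge-\gamma$. By
\eqref{logs} with $\sigma=0$, this forces $y_\nu=y_0$. Thus $\nu$ is the exponential law.
\qed

\subsection{Proof of Theorem \ref{T4}}
Compare $\calF$ with the families of Theorem \ref{T2}, using \eqref{HE}. As $d\to\infty$ we
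get
\[
\limsup_{n\to\infty}\big(E_n(\calF)+t\kappa_n(\calF)\big)\le\gamma+7t+o(1).
\]
Both terms on the left are nonnegative. Hence $E^+(\calF)\le\gamma+o(1)$ and
$\kappa(\calF)\le C/t=o(\sqrt d)$. Now apply Theorems \ref{T1} and \ref{T3}. \qed

\subsection{Proof of Theorem \ref{T5}}
Everything except the bound $E^-(\calF)\ge c$ follows from \eqref{HE} and Theorems
\ref{T1}--\ref{T3}.

Fekete sets are separated at the scale $1/\sqrt n$ \cite{LOC}. So $\kappa(\calF)<\infty$,
and Section \ref{loc} applies with any $\delta$. Work in one cell, with $M=I$ and $s=1$, and
put $u=\|G-I\|_1=\|S-\Pi\|_1$.

Define $A(\xi)e_j=U_{w_j}k_\xi$. By \eqref{weyl}, $A(\xi)$ equals $U_\xi A$ times a diagonal
unitary matrix. Moreover, $e^{|\xi|^2/2}A(\xi)=A+\sum\bar\xi_bA_b+\cdots$ is a power series
in $\bar\xi$. Average $A(\xi)^*A(\xi)$ and $A(\xi)A(\xi)^*$ over the sphere $|\xi|^2=h$,
where $0<h\le1$. Products of terms of different degrees average to zero. Hence
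$e^{-h}(G+hG')$ is dominated by an average of unitary conjugates of $G$, and likewise
$e^{-h}(S+hS')$ by an average of unitary conjugates of $S$. Since $e^h-1\le h(1+h)$, we get
\[
G'\le(1+h)I+W_1,\qquad S'\le(1+h)I+h^{-1}\Pi^\perp+W_2,\qquad\|W_i\|_1\le4u/h .
\]

Let $P$ be the projection onto $V$. Then $\|S'-PS'P\|_1\le2\delta p$ and
$\Tr(P\Pi^\perp)\le D-p+\delta^2p+u$. Therefore
\begin{align*}
\Tr(R^2G')&\le(1+h)\Tr R^2+4u/h,\\
\Tr(\tR^2S')&\le(1+h)\Tr(P\tR^2)+(D-p+\delta^2p+5u)/h+2\delta p .
\end{align*}
Also $\Tr(RG)\ge p/2-u$ and $\Tr R^2\le p/4+2u$. Insert these bounds and \eqref{dim} in
\eqref{square}, and sum over the cells using \eqref{count}. The result is
\[
\frac12\le\frac{1+h}4+\frac Ch\Big(\delta+\frac1N\sum_\alpha u_\alpha\Big).
\]
With $h=1/2$ and $\delta$ small, this gives $\sum u_\alpha\ge cN$.

Finally, $\Tr\bfG_\alpha=p_\alpha$, so $-\log\det\bfG_\alpha$ is the sum of
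$\lambda-1-\log\lambda$ over the eigenvalues of $\bfG_\alpha$. Thus \eqref{elem} and
\eqref{fischer} give $E^-(\calF)\ge c$. \qed

\section{Concluding remarks: lattice structure and the case $t=0$}

\subsection{A parallelogram law}
The proof of Theorem \ref{T3} gives more than the spectrum. By \eqref{squeeze} and
\eqref{explaw}, the eigenvalue distribution of $\bigoplus G_\alpha$ also tends to the
exponential law. By \eqref{flat}, the squares in \eqref{square} must then have sum $o(dN)$
over all $b$ and all cells.

Take $R=(I+G)^{-1}$. Since $A^*A_b=[Z_b^*,G]$ and $A^*\tR=RA^*$, we have
\[
[R,[Z_b^*,R]]=-RA^*(\tR A_b-A_bR)R .
\]
Writing out the entries in each cell, we obtain
\[
\frac1{dN}\sum_\alpha\sum_{i,l}\Big|\sum_jR_{ij}R_{jl}\,(2w_j-w_i-w_l)\Big|^2\longrightarrow0 .
\]
On an infinite symplectic lattice the inner sum is exactly zero, because $w_j$ cancels
against the fourth vertex $w_i+w_l-w_j$ of a parallelogram. The $t$-Fekete sets of Theorem
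\ref{T4} thus obey this cancellation law asymptotically. We do not claim that they are
pointwise close to a lattice.

\subsection{Ordinary Fekete sets}
We expect that $E^\pm(\calF)\to\gamma$ also for $t=0$, but this is not proved here. By
Theorem \ref{T5}, it can fail only if $\kappa(\calF)/\sqrt d$ stays bounded away from zero
along a sequence of dimensions. The remaining question for the many-body energy $H_n$ would
therefore be settled by a bound on a single sum over pairs.

\end{document}
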